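\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Absence of finite-time contact for a non-local equation\\ arising in drop coalescence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the lubrication equation for the film between two planar viscous drops with mobile interfaces, pressed together by a constant force. This is a degenerate parabolic equation of order three with a non-local mobility. We prove that every positive symmetric profile of finite energy generates a unique global positive solution, so that the drops never touch in finite time. We also prove that the film drains completely in infinite time, at least as fast as the classical asymptotic theory predicts, up to a logarithm. Both results rest on an exact identity which writes the production of the entropy $\int h^{-2}$ as a sum of squares.
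\end{abstract}

\section{Introduction}

We consider the system
\begin{equation}\label{eq:main}
\left\{
\begin{array}{ll}
h_t+(hv)_x=0,\quad \Lambda v=-h\,p_x,\quad p=1-h_{xx} & \text{for } x\in\R,\ t>0,\\[3pt]
\int_\R p\,dx=2 & \text{for } t>0,\\[3pt]
h(0,x)=h_0(x) & \text{for } x\in\R,
\end{array}\right.
\end{equation}
where $\Lambda=(-\partial_{xx})^{1/2}$, $h$ is even in $x$ and $v$ is odd. The integral condition says that $h_x-(x\mp1)\to0$ as $x\to\pm\infty$.

The unknown $h$ is the gap between two viscous drops which a constant force pushes against each other (see Section~\ref{sec:phys}). The drops can merge only after the fluid in the gap has been expelled, and this slow step governs the stability of emulsions \cite{CKM}. Problem \eqref{eq:main} is the planar form of the standard model for this step when the interfaces are mobile. The axisymmetric form was studied by Jones and Wilson \cite{JW} and by Yiantsios and Davis \cite{YD90,YD91}. Their asymptotic and numerical results predict that, without van der Waals forces, the gap never closes in finite time, and that a dome of height $t^{-1/3}$ is trapped behind a rim of thickness $t^{-2/3}$. Nemer et al.\ \cite{N} later revised the description of the dome and found the faster laws $t^{-3/5}$ and $t^{-4/5}$. We know of no published proof, in either geometry, that the gap stays open or that the film drains.

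Eliminating $v$ and $p$ gives
\begin{equation}\label{eq:scalar}
h_t+\big(h\,\Lambda^{-1}(h\,h_{xxx})\big)_x=0 .
\end{equation}
This equation has order three and no comparison principle. Its local counterpart is the thin film equation $h_t+(h^nh_{xxx})_x=0$. There, Bernis and Friedman \cite{BF} proved that positivity is preserved for $n\ge4$, by combining the energy with an entropy which is a negative power of $h$. The range was extended to $n\ge7/2$ (see \cite{BBD}), and recently to $n\ge87/38$ by Hilder and Jansen \cite{HJ}, with computer assistance. Dropping $\Lambda^{-1}$ from \eqref{eq:scalar} gives $n=2$, outside this range. For a third order equation with non-local pressure and local mobility, Imbert and Mellet \cite{IM} used an entropy dissipating the $H^{3/2}$ norm to construct non-negative weak solutions.

We use the energy--entropy argument of \cite{BF}. The difficulty is to find the entropy. In \cite{BF,IM} it is chosen so as to cancel the mobility. In \eqref{eq:scalar}, the two factors $h$ are separated by $\Lambda^{-1}$, and this cancellation is not available.

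\paragraph{Integral inequalities.}
Let $h_*(x)=\frac12(|x|-1)_+^2$. This profile describes two drops flattened against each other over $[-1,1]$. The energy
\[
E(h)=\frac12\int_\R (h-h_*)_x^2\,dx+\int_{-1}^1h\,dx
\]
satisfies
\begin{equation}\label{eq:energy}
E(h(t))+\int_0^t[v(s)]^2\,ds=E(h_0),
\end{equation}
where $[\,\cdot\,]$ is the $\dot H^{1/2}$ semi-norm. The force in \eqref{eq:main} is the derivative of a stress:
\begin{equation}\label{eq:stress}
-hp_x=\Sigma_x,\qquad \Sigma=hh_{xx}-\tfrac12h_x^2=\tfrac12(h^2)_{xx}-\tfrac32h_x^2 .
\end{equation}
Hence $v_x=-\Lambda\Sigma$, and the entropy $S(h)=\int_\R h^{-2}dx$ satisfies $S'=-3\int h^{-2}\Lambda\Sigma\,dx$. Our main observation is the following identity. If $h>0$ is smooth and equal to $1$ outside a compact set, and $g=h^2$, then
\begin{multline}\label{eq:identity}
\int_\R h^{-2}\Lambda\Sigma\,dx=\frac32\,[(\log h)_x]^2\\
+\frac3{4\pi}\iint_{\R^2}\frac{\big(\frac{y-x}2\,(g'(x)+g'(y))-g(y)+g(x)\big)^2}{g(x)\,g(y)\,(y-x)^4}\,dx\,dy .
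\end{multline}
The numerator is the squared error of the trapezoidal rule. One can regard \eqref{eq:identity} as a two-point analogue of the sums of squares obtained for local equations by systematic integration by parts \cite{JM}. The exponent $-2$ is exactly what positivity requires, since $|(\log h)_x|=|h_x|\,h^{-1}$.

The entropy is also needed for the long time behavior. For every $\theta>0$, the profile equal to $\frac{\theta}{2(1+\theta)}((1+\theta)^2-x^2)$ for $|x|\le1+\theta$, and to $\frac12((|x|-1)^2-\theta^2)$ elsewhere, has finite energy and constant stress $\Sigma=-\theta^2/2$. It is thus a state of rest with a trapped dome, and \eqref{eq:energy} does not prevent convergence to it. We will show that $S$ decays exponentially as long as the stress is close to a negative constant. Since $S$ is bounded below, this cannot be the case most of the time.

\paragraph{Main results.}
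Let $\mathcal A$ be the set of even, continuous, positive functions on $\R$ with finite energy. Solutions are defined in Section~\ref{sec:pre}. They take their values in $\mathcal A$, so they are positive as long as they exist.

\begin{theorem}\label{thm:1}
For every $h_0\in\mathcal A$, problem \eqref{eq:main} has a unique solution on $[0,\infty)$. It satisfies \eqref{eq:energy} and, for all $t\ge0$,
\[
S(h(t))\le C\,S(h_0)\,e^{Ct},\qquad \min_\R h(t)\ge\exp\big(-C\sqrt{S(h(t))}\big)>0,
\]
where $C$ depends only on $E(h_0)$.
\end{theorem}

Contact does occur in infinite time:

\begin{theorem}\label{thm:2}
There is a constant $C$, depending only on $E(h_0)$ and $S(h_0)$, such that for all $t\ge2$
\[
E(h(t))\le C\Big(\frac{\log t}{t}\Big)^{1/3},\qquad
\Big(\frac1t\int_t^{2t}\big(\min_\R h(s)\big)^2ds\Big)^{1/2}\le C\Big(\frac{\log t}{t}\Big)^{2/3}.
\]
In particular, $h(t)\to h_*$ locally uniformly as $t\to\infty$.
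\end{theorem}

The energy bounds the trapped volume $\int_{-1}^1h\,dx$. Thus Theorem~\ref{thm:2} gives both classical exponents as upper bounds, for data of any size. We do not prove matching lower bounds, and according to \cite{N} the true decay should be faster. We do not treat axisymmetric drops.

\paragraph{Organization of the article.}
Section~\ref{sec:phys} recalls the derivation of the model. Section~\ref{sec:pre} sets up the functional framework and states the local existence result, whose proof is in Appendix~\ref{app}. In Section~\ref{sec:entropy} we prove \eqref{eq:identity} and deduce a coercivity estimate. Theorems~\ref{thm:1} and~\ref{thm:2} are proved in Sections~\ref{sec:thm1} and~\ref{sec:thm2}.

\section{The physical model}\label{sec:phys}

This section is formal and is not used in the proofs. Two identical planar drops have radius $R_0$, viscosity $\mu$ and surface tension $\gamma$. Near the contact region, their surfaces are the curves $y=\pm h(t,x)/2$.

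\subsection{The flow in the film}
When the interfaces are mobile, the velocity $v$ in the film is independent of $y$ to leading order. Conservation of mass gives $h_t+(hv)_x=0$. By Laplace's law, the excess pressure in the film is $p=\gamma(1/R_0-h_{xx}/2)$. The balance of horizontal forces shows that the film exerts the shear stress $-\frac12hp_x$ on each drop.

\subsection{The flow in the drops}
On the scale of the film, each drop is a half-plane of Stokes fluid whose boundary moves tangentially with velocity $v$. In terms of the depth $y>0$, the Fourier transform of the stream function is $\hat v(\xi)\,y\,e^{-|\xi|y}$. The stress needed to sustain this flow is $2\mu\Lambda v$, so that $2\mu\Lambda v=-\frac12hp_x$.

\subsection{The applied force}
The film carries the applied force per unit length: $\int p\,dx=F$. Set $a=FR_0/(2\gamma)$. Measuring $x$, $h$, $p$ and $t$ in the units $a$, $2a^2/R_0$, $\gamma/R_0$ and $2\mu R_0^2/(\gamma a)$, we obtain \eqref{eq:main}, with no parameter left.

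\section{Preliminaries}\label{sec:pre}

From now on, primes on functions of $x$ denote space derivatives.

\subsection{Functional spaces}
Let $d\varpi=dx/(\pi(1+x^2))$ and
\[
(a,b)_{1/2}=\frac1{2\pi}\iint_{\R^2}\frac{(a(x)-a(y))(b(x)-b(y))}{(x-y)^2}\,dx\,dy,\qquad [a]^2=(a,a)_{1/2}.
\]
If $[a]<\infty$, then $\Lambda a$ is the distribution $\varphi\mapsto(a,\varphi)_{1/2}$. The substitution $x=\tan(\theta/2)$ turns $\varpi$ into the uniform probability on the circle, and $[a]^2$ into $2\pi\sum_j|j||\hat a_j|^2$. Standard facts on the circle then give the following.
\begin{itemize}
\item The space $V$ of odd $v\in L^2(\varpi)$ with $[v]<\infty$ is a Hilbert space in which odd test functions are dense. The map $\Lambda:V\to V'$ is the Riesz isometry, and $V'\subset H^{-1/2}_{\rm loc}(\R)$.
\item The space $M$ of even $k$ with $\|k\|_M=\|k\|_{L^\infty}+\|(1+|x|)k'\|_{L^2}<\infty$ is the even part of $H^1$ of the circle. We have $[k]\le C\|k\|_M$ and $[kv]\le C\|k\|_M[v]$ for $v\in V$. By duality, $M$ also acts on $V'$.
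\item Each $v\in V$ has a conjugate function $v^\sharp$, which satisfies
\begin{equation}\label{eq:conj}
(v^\sharp)'=\Lambda v,\qquad [v^\sharp]=[v],\qquad (v^\sharp,k)_{1/2}=\int k'v\,dx\quad(k\in M).
\end{equation}
\end{itemize}
We also need a form of Trudinger's inequality.

\begin{lemma}\label{lem:log}
Assume that $\int e\,d\varpi=0$. Then $\|e\|_{L^q(\varpi)}\le C\sqrt q\,[e]$ for $q\ge4$. If $\mu\ge0$, $\int\mu\,d\varpi=1$ and $\|\mu\|_{L^{4/3}(\varpi)}\le K$, then
\[
\int|e|\,\mu\,d\varpi\le C\,[e]\sqrt{\log(2+K)} .
\]
\end{lemma}

\begin{proof}
The Hausdorff--Young and H\"older inequalities give
\[
\|e\|_{L^q(\varpi)}\le C[e]\Big(\sum_{j\ne0}|j|^{-q/(q-2)}\Big)^{(q-2)/(2q)}\le C\sqrt q\,[e].
\]
By interpolation, $\|\mu\|_{L^{q'}(\varpi)}\le K^{4/q}$. Take $q=4+\log K$.
\end{proof}

\subsection{Local solutions}
Fix a smooth, even, positive function $\rho$ equal to $h_*$ for $|x|\ge2$. Then $W=1-\rho''$ is a test function with $\int W=2$. Define
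\[
X=\{f\text{ even}:\ f'\in L^2(\R)\},\qquad Y=\{G\in L^2(\R)\text{ odd}:\ \rho G''\in V'\}.
\]
We give $X$ the norm $\|f'\|_{L^2}+|\int Wf|$. With its graph norm, $Y$ is a Hilbert space, dense in the odd part of $L^2$. Since $|f|\le C\|f\|_X(1+|x|)^{1/2}$, the map $f\mapsto f/\rho$ is bounded from $X$ to $M$. For $h\in\mathcal A$ we write
\[
f=h-\rho\in X,\qquad k=h/\rho .
\]
Both $k$ and $1/k$ belong to $M$.

\begin{definition}
A map $h:[0,T]\to\mathcal A$ is a solution of \eqref{eq:main} if $h(0)=h_0$, $f\in C([0,T];X)$, $f'\in L^2(0,T;Y)$, and the function $v\in L^2(0,T;V)$ given by $\Lambda v=k\rho(f'''-W')$ satisfies
\begin{equation}\label{eq:weak}
\frac d{dt}\int f'\Gamma\,dx=-\langle\rho\Gamma'',kv\rangle\quad\text{for all }\Gamma\in Y,\qquad
\frac d{dt}\int Wf\,dx=\int W'hv\,dx .
\end{equation}
\end{definition}

Note that $k\rho(f'''-W')=hh'''$. Every even test function has the form $cW+\Gamma'$, with $\Gamma$ an odd test function, so \eqref{eq:weak} implies $h_t+(hv)_x=0$ in the sense of distributions. The condition $f'\in L^2$ encodes the applied force.

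\begin{proposition}\label{prop:local}
For every $h_0\in\mathcal A$ there is a unique maximal solution, defined on an interval $[0,T^*)$. It satisfies \eqref{eq:energy}. If $T^*<\infty$, then $\inf_{t<T^*}\min_\R h(t)=0$.
\end{proposition}

\subsection{Consequences of the energy bound}
In this subsection and in Sections~\ref{sec:thm1} and~\ref{sec:thm2}, the positive constants $c,C,\dots$ depend only on $E(h_0)$, unless stated otherwise. By \eqref{eq:energy}, $\|f(t)\|_X\le C$. Hence there is $R\ge2$, depending only on $E(h_0)$, such that
\begin{equation}\label{eq:far}
h\le C(1+x^2)\ \text{ on }\R,\qquad h\ge x^2/4\ \text{ for }|x|\ge R .
\end{equation}
In particular, $S\ge c$ and $\int_{|x|>R}h^{-2}\le C$.

For almost every $t$ we have $h\in H^{5/2}_{\rm loc}$ and $\Sigma'=hh'''=\Lambda v$, so $\Sigma-v^\sharp$ is constant. At such times we set
\[
\delta=[v]=[\Sigma],\qquad \sigma=-\int\Sigma\,d\varpi,\qquad e=\Sigma+\sigma .
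\]
By \eqref{eq:stress}, for every test function $\varphi$,
\begin{equation}\label{eq:test}
\int\varphi\,\Sigma\,dx=\frac12\int\varphi''h^2\,dx-\frac32\int\varphi\,h'^2\,dx .
\end{equation}
Taking a fixed $\varphi$ of integral one and using Lemma~\ref{lem:log}, we find
\begin{equation}\label{eq:sigma}
|\sigma|+\|\Sigma\|_{L^2(\varpi)}\le C(1+\delta).
\end{equation}

\section{The entropy production}\label{sec:entropy}

In this section $h=e^u$ is any function with $u\in H^2(\R)$ compactly supported, and the constants are absolute. We set
\[
J(h)=\int\Sigma\,\Lambda(h^{-2})\,dx .
\]
For $x,z\in\R$ we write
\begin{gather*}
r=u(x+z)-u(x),\qquad \alpha=u'(x+z),\qquad \beta=u'(x),\\
\Theta=z(\alpha e^r+\beta e^{-r})-2\sinh r .
\end{gather*}
With $y=x+z$, the integrand of the double integral in \eqref{eq:identity} is $\Theta^2/z^4$.

\begin{proposition}\label{prop:identity}
If $u\in C_c^\infty(\R)$, then
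\[
J(h)=\frac32[u']^2+\frac3{4\pi}\iint\frac{\Theta^2}{z^4}\,dx\,dz .
\]
\end{proposition}

\begin{proof}
We first integrate in $x$. Define
\begin{gather*}
A(z)=\int(\alpha^2e^{2r}+\beta^2e^{-2r})\,dx,\qquad B(z)=\int4\sinh^2r\,dx,\\
Q(z)=\int r^2\,dx,\qquad P(z)=\int\frac{\Sigma(x+z)+\Sigma(x-z)}{h(x)^2}\,dx .
\end{gather*}
These functions are smooth, even, and constant for large $|z|$. Translating $x$ in half of the terms, we get, with $g=h^2$,
\[
A=\int\frac{h'(x+z)^2+h'(x-z)^2}{g(x)}\,dx,\qquad B''=\int\frac{g''(x+z)+g''(x-z)}{g(x)}\,dx .
\]
Thus $P=\frac12B''-\frac32A$, by \eqref{eq:stress}.

We have $\partial_zr=\alpha$ and $\partial_xr=\alpha-\beta$. The second relation gives $\int\Psi(r)\alpha\,dx=\int\Psi(r)\beta\,dx$ for every smooth $\Psi$. Therefore
\[
Q''=2\int\alpha\beta\,dx,\qquad B'=\int4\sinh r\,(\alpha e^r+\beta e^{-r})\,dx .
\]
Expanding the square, we obtain
\[
\int\Theta^2\,dx=z^2(A+Q'')-zB'+B .
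\]
Let $N=A+Q''-\frac13B''=Q''-\frac23P$. Since $A(0)=Q''(0)=2\int u'^2$ and $B''(0)=8\int u'^2$, we have $N(0)=B''(0)/6$. It follows that
\[
\frac1{z^4}\int\Theta^2\,dx=\frac{N(z)-N(0)}{z^2}+\frac d{dz}\Big(\frac{B'}{3z^2}-\frac{B}{3z^3}-\frac{B''(0)}{6z}\Big).
\]
As $B$ is even and $B(0)=0$, the function in parentheses is smooth at $z=0$. It vanishes at infinity, so its derivative integrates to zero. Finally, the definition of $(\cdot,\cdot)_{1/2}$ gives
\[
\int\frac{Q''(0)-Q''(z)}{z^2}\,dz=2\pi[u']^2,\qquad \int\frac{P(0)-P(z)}{z^2}\,dz=2\pi J(h).
\]
Hence $\iint\Theta^2z^{-4}=-2\pi[u']^2+\frac{4\pi}3J(h)$.
\end{proof}

Theorem~\ref{thm:1} uses only the sign of $J$. For Theorem~\ref{thm:2}, we need $J$ to be large when steep slopes lie close to the points where $h$ is small.

\begin{proposition}\label{prop:coercive}
We have $J(h)\ge0$. Moreover, for all $R\ge1$ and $0<L\le1$,
\[
\int_{-R}^R\frac1{h(x)^2}\int_{x-L}^{x+L}h'(y)^2\,dy\,dx\le C\Big(L^2J(h)+\frac RL\Big).
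\]
\end{proposition}

\begin{proof}
Set $n=|\Theta|+|z\alpha-r|+|z\beta-r|$ and $\mathcal N(x)=\int n^2z^{-4}\,dz$. Since $r-z\beta=\int_0^z(u'(x+s)-u'(x))\,ds$, Hardy's inequality gives $\iint(z\beta-r)^2z^{-4}\le C[u']^2$. The substitution $(x,z)\mapsto(x+z,-z)$ gives the same bound for $z\alpha-r$. By Proposition~\ref{prop:identity},
\begin{equation}\label{eq:N}
\int\mathcal N\,dx\le C\,J(h)
\end{equation}
when $u$ is smooth. Under mollification, $\Sigma$ and $\Lambda(h^{-2})$ converge in $L^2$, and $n$ converges pointwise. By Fatou's lemma, \eqref{eq:N} holds in general. In particular $J(h)\ge0$.

Next, we write
\[
\Theta=(z\alpha-r)e^r+(z\beta-r)e^{-r}+2(r\cosh r-\sinh r).
\]
For $|r|\ge\log2$, the last term has modulus at least $c|r|e^{|r|}$. Therefore
\begin{equation}\label{eq:r}
1+|r|+|z\beta|\le Cn\qquad\text{whenever }|r|\ge\log2 .
\end{equation}
In all cases, $|z\beta|\le C(n+1)$. Squaring, dividing by $z^4$ and integrating over $L<z<2L$, we get
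\begin{equation}\label{eq:uprime}
u'(x)^2\le C\big(L\,\mathcal N(x)+L^{-2}\big).
\end{equation}

Now fix $x$, and let $\tau(z)=h(x+z)/h(x)=e^r$ and $\psi=(\tau-2)_+/z$. The function $\psi$ vanishes near $z=0$. On $\{\tau>2\}$ we have
\[
z^2\psi'=z\tau'-\tau+2=\Theta-\frac{z\beta+1}\tau+2,
\]
which is bounded by $Cn$ thanks to \eqref{eq:r}. So $\int\psi'^2\,dz\le C\mathcal N(x)$. On the same set $\tau'/z=\psi'+\psi/z$, and Hardy's inequality yields
\begin{equation}\label{eq:tau}
\int_{\{\tau>2\}}\frac{\tau'^2}{z^2}\,dz\le C\mathcal N(x).
\end{equation}

We split the integral in the statement into two parts. By \eqref{eq:tau} and \eqref{eq:N}, the pairs with $h(y)>2h(x)$ contribute at most $CL^2J(h)$. For the other pairs, $h'(y)^2/h(x)^2\le4u'(y)^2$. They contribute at most $8L\int_{-R-1}^{R+1}u'^2$, and we conclude with \eqref{eq:uprime} and \eqref{eq:N}.
\end{proof}

\section{Proof of Theorem~\ref{thm:1}}\label{sec:thm1}

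Let $h$ be the maximal solution given by Proposition~\ref{prop:local}, and write $S=S(h(t))$.

\paragraph{Step 1: The entropy equation.}
On compact subsets of $[0,T^*)\times\R$, the function $h$ is continuous and positive, $h\in L^2_tH^1_x$ and $h_t\in L^2_tH^{-1}_x$. The chain rule gives, for every test function $\zeta$,
\[
\frac d{dt}\int\zeta h^{-2}\,dx=-\int\big(3\zeta(h^{-2})'+2\zeta'h^{-2}\big)v\,dx .
\]
Since $h^{-2}\in M$ and $v\in L^2(\varpi)$, we may let $\zeta$ tend to $1$. By \eqref{eq:conj}, $S$ is locally absolutely continuous and
\begin{equation}\label{eq:Sprime}
S'=-3\,(\Sigma,h^{-2})_{1/2}\qquad\text{for almost every }t.
\end{equation}

\paragraph{Step 2: Removing the far field.}
Fix such a time. Choose even smooth cut-off functions $\zeta$ and $\chi$, with values in $[0,1]$, such that
\begin{itemize}
\item $\zeta=1$ for $|x|\le R$ and $\zeta=0$ for $|x|\ge R+1$;
\item $\chi=1$ for $|x|\le R+2$ and $\chi=0$ for $|x|\ge R+3$.
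\end{itemize}
Let $\tilde h=\chi h+1-\chi$, and let $\tilde\Sigma$ be its stress. Section~\ref{sec:entropy} applies to $\tilde h$, and $\tilde h\ge1$ for $|x|\ge R$. We claim that
\begin{equation}\label{eq:tilde}
\|\tilde\Sigma\|_{L^2(\R)}\le C(1+\delta).
\end{equation}
For $|x|\le R+2$ we have $\tilde\Sigma=\Sigma$, and we use \eqref{eq:sigma}. On $I=\{R\le|x|\le R+3\}$ we have $1\le h\le C$ and $h''=(\Sigma+\frac12h'^2)/h$. So $\|h''\|_{L^1(I)}$, and hence $\|h'\|_{L^\infty(I)}$, is at most $C(1+\delta)$. Since $\|h'\|_{L^2(I)}\le C$, the norms of $h'^2$ and $h''$ in $L^2(I)$ are also at most $C(1+\delta)$. This proves \eqref{eq:tilde}.

We now write
\begin{multline*}
(\Sigma,h^{-2})_{1/2}-J(\tilde h)=(\Sigma-\tilde\Sigma,\zeta h^{-2})_{1/2}\\
+(\Sigma,(1-\zeta)h^{-2})_{1/2}-(\tilde\Sigma,(1-\zeta)\tilde h^{-2})_{1/2}.
\end{multline*}
In the first term, the two supports are at distance at least $1$. This term therefore equals
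\[
-\frac1\pi\iint\frac{(\zeta h^{-2})(x)\,(\Sigma-\tilde\Sigma)(y)}{(x-y)^2}\,dx\,dy,
\]
and its modulus is at most $CS\|\Sigma-\tilde\Sigma\|_{L^1(\varpi)}\le C(1+\delta)S$. The second term is bounded by $C\delta$, because $\|(1-\zeta)h^{-2}\|_M\le C$. The third is bounded by
\[
\|\tilde\Sigma\|_{L^2}\,\|((1-\zeta)\tilde h^{-2})'\|_{L^2}\le C(1+\delta).
\]
Since $S\ge c$, we deduce from \eqref{eq:Sprime} that
\begin{equation}\label{eq:key}
S'\le C_0(1+\delta)\,S-3J(\tilde h).
\end{equation}

\paragraph{Step 3: Positivity.}
We have $J(\tilde h)\ge0$ by Proposition~\ref{prop:coercive}, and $\int_0^t\delta\le t+E(h_0)$ by \eqref{eq:energy}. Gronwall's lemma gives $S\le CS(h_0)e^{Ct}$. By \eqref{eq:far}, $h\ge1$ for $|x|\ge R$. For $|x|\le R$,
\[
-\log h(x)\le\log h(R)-\log h(x)\le\int_{-R}^R\frac{|h'|}h\,dy\le C\sqrt S .
\]
Thus $\min h\ge\exp(-C\sqrt S)$, and Proposition~\ref{prop:local} shows that $T^*=\infty$. \qed

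\section{Proof of Theorem~\ref{thm:2}}\label{sec:thm2}

Let $\ell(s)=\sqrt{\log(2+1/s)}$ for $s>0$. This function is decreasing, while $s\ell(s)$ is increasing; we give $s\ell(s)$ the value $0$ at $s=0$. In Steps 1 and 2 we work at a fixed time at which $\delta$, $\sigma$ and $e$ are defined and \eqref{eq:key} holds. We write $E=E(h(t))$.

\paragraph{Step 1: Profiles with small dissipation.}

\begin{lemma}\label{lem:profile}
There is $\delta_0\in(0,1]$ such that, if $\delta\le\delta_0$, then
\[
\min h\le C\delta\ell(\delta)\qquad\text{and}\qquad E^2\le C(\sigma_++\delta).
\]
\end{lemma}

\begin{proof}
We integrate the relation $\Sigma=e-\sigma$ from infinity. The function $\Phi=(\frac12h'^2-\sigma)/h$ satisfies
\begin{equation}\label{eq:Phi}
\Phi'=\frac{e\,h'}{h^2},\qquad h''=\Phi+\frac eh .
\end{equation}
For $x\ge R$ we have $h\ge x^2/4$ and $h'=x-1+f'$. Since $\|e\|_{L^4(\varpi)}\le C\delta$ and $\|f'\|_{L^2}\le C$, H\"older's inequality gives, for $x\ge R$,
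\[
\int_x^\infty\frac{|e\,h'|}{h^2}\le C\delta x^{-7/4},\qquad\int_x^\infty\frac{|e|}h\le C\delta x^{-3/4}.
\]
So $\Phi$ has a limit at $+\infty$. This limit is $1$, because $f'\to0$ along a sequence. Then $f''=\Phi-1+e/h$ is integrable on $(R,\infty)$, and $f'\to0$. We obtain
\begin{equation}\label{eq:tail}
|\Phi-1|\le C\delta x^{-7/4},\qquad|h'-(x-1)|\le C\delta x^{-3/4}\qquad\text{for }x\ge R .
\end{equation}

If $\delta_0$ is small, then $h'>0$ on $[R,\infty)$. Let $x_0\in[0,R)$ be the largest zero of $h'$. For $x\in[x_0,R]$ and $s=h(x)$, the measure $s\,h'h^{-2}dy$ is a probability on $(x,\infty)$. Its density with respect to $\varpi$ has norm at most $C/s$ in $L^2(\varpi)$. Lemma~\ref{lem:log} and \eqref{eq:Phi} give $|\Phi(x)-1|\le C\delta\ell(s)/s$. We now integrate the second equation of \eqref{eq:Phi} over $(x,R)$, where $h\ge s$, and use \eqref{eq:tail}. This gives
\begin{equation}\label{eq:rim}
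|\Phi(x)-1|+|h'(x)-(x-1)|\le C_1\,\delta\,\frac{\ell(h(x))}{h(x)}\qquad\text{for }x\in[x_0,R].
\end{equation}

Let $s_0=h(x_0)$. Suppose first that $C_1\delta\ell(s_0)\le s_0/2$. Then \eqref{eq:rim} at $x_0$ shows that $x_0\ge1/2$ and $s_0\le-2\sigma$. Since $\Sigma=(hh')'-\frac32h'^2$, we have $\int_{-x_0}^{x_0}\Sigma\le0$. Hence $-\sigma\le\int_{-R}^R|e|\le C\delta$, and $s_0\le C\delta$. In the opposite case $s_0<2C_1\delta\ell(s_0)$, and either $s_0\le\delta$ or $\ell(s_0)\le\ell(\delta)$. In all cases
\[
s_0\le C\delta\ell(\delta).
\]
This is the first assertion. It also shows that $\delta>0$.

For the second assertion, let $\nu=\sigma_++\delta$. As $E\le E(h_0)$, we may assume that $\nu$ is small. Then $s_0<\nu^{1/2}<1\le h(R)$, so there is $x_1\in(x_0,R)$ with $h(x_1)=\nu^{1/2}$. By \eqref{eq:tail} and \eqref{eq:rim},
\begin{equation}\label{eq:outer}
|\Phi-1|+|h'-(x-1)|\le C\nu^{1/4}(1+x)^{-3/4}\qquad\text{for }x\ge x_1 .
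\end{equation}
In particular $h'(x_1)^2=2(h\Phi+\sigma)(x_1)\le C\nu^{1/2}$, and so $|x_1-1|\le C\nu^{1/4}$.

On $(-x_1,x_1)$, we test \eqref{eq:stress} with $1$ and with $x_1^2-x^2$. Using $-\Sigma\le\sigma_++|e|$, we get
\begin{align*}
\frac32\int_{-x_1}^{x_1}h'^2&=2h(x_1)h'(x_1)-\int_{-x_1}^{x_1}\Sigma\le C\nu^{3/4},\\
\int_{-x_1}^{x_1}h^2&\le2x_1h(x_1)^2-\int_{-x_1}^{x_1}(x_1^2-x^2)\,\Sigma\le C\nu .
\end{align*}
Moreover, $|h_*'|\le C\nu^{1/4}$ on $(-x_1,x_1)$. If $x_1<1$, then \eqref{eq:outer} gives $h\le C\nu^{1/2}$ on $[x_1,1]$. Together with \eqref{eq:outer}, these bounds yield $E\le C\nu^{1/2}$.
\end{proof}

\paragraph{Step 2: A nearly constant negative stress makes the entropy decay.}

\begin{lemma}\label{lem:decay}
There is a constant $K$ such that $S'\le-S$ whenever $\delta\le1$, $\sigma>0$ and $\sigma\ge K\delta\ell(\sigma)$.
\end{lemma}

\begin{proof}
We first bound $S$ from below. We have $\Sigma h^{-3/2}=2(\sqrt h)''$. This function is integrable, and $h'$ is odd and positive along a sequence tending to $+\infty$. Hence $\int\Sigma h^{-3/2}\ge0$, so that
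\[
\sigma\int h^{-3/2}\,dx\le\int|e|\,h^{-3/2}\,dx .
\]
By \eqref{eq:far}, $\int h^{-3/2}\ge c$. The normalized measure $h^{-3/2}dx$ thus has a density with norm at most $C(1+S)$ in $L^{4/3}(\varpi)$. Lemma~\ref{lem:log} gives $\sigma\le C_2\delta\sqrt{\log(2+S)}$. With our assumption, this implies
\begin{equation}\label{eq:Slarge}
2+S\ge(2+1/\sigma)^{K^2/C_2^2}.
\end{equation}

Next we bound $J(\tilde h)$ from below. By \eqref{eq:sigma}, $\sigma\le C$. Let $L=\kappa\sigma$, where $\kappa$ is a small constant, chosen below, for which $L\le1$. Fix a test function $\varphi\ge0$ of integral one, supported in $(-1,1)$. For $|x|\le R$, set $\varphi_L(y)=L^{-1}\varphi((y-x)/L)$. By Lemma~\ref{lem:log},
\[
-\int\varphi_L\Sigma\,dy\ge\sigma-C\delta\ell(L)\ge\frac\sigma2,
\]
provided $K$ is large in terms of $\kappa$. We apply \eqref{eq:test} to $\varphi_L$. For $|y-x|\le L$ we have $h(y)^2\le2h(x)^2+2L\int_{x-L}^{x+L}h'^2$, and so
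\[
\frac\sigma2\le\frac CL\int_{x-L}^{x+L}h'^2\,dy+\frac C{L^2}\,h(x)^2 .
\]
Divide by $h(x)^2$ and integrate over $[-R,R]$. Since $\tilde h=h$ on $[-R-1,R+1]$, Proposition~\ref{prop:coercive} gives
\[
\sigma\,(S-C)\le C\big(LJ(\tilde h)+L^{-2}\big),
\]
with $C$ independent of $\kappa$ and $K$. Therefore $J(\tilde h)\ge(c/\kappa)S-C_\kappa\sigma^{-3}$.

We fix $\kappa$ so small that $3c/\kappa\ge2C_0+2$. Then \eqref{eq:key} gives $S'\le-2S+3C_\kappa\sigma^{-3}$. Finally, if $K$ is large, \eqref{eq:Slarge} shows that $S\ge3C_\kappa\sigma^{-3}$.
\end{proof}

\paragraph{Step 3: Decay of the energy.}
Let $\mathcal G$ be the set of times at which $S'>-S$. We claim that
\begin{equation}\label{eq:ED}
-E'=\delta^2\ge c\,\frac{E^4}{\ell(E)^2}\qquad\text{almost everywhere in }\mathcal G .
\end{equation}
This is clear if $\delta>\delta_0$, since $E\le E(h_0)$. If $\delta\le\delta_0$, Lemma~\ref{lem:decay} shows that $\sigma\le0$ or $\sigma<K\delta\ell(\sigma)$. Comparing $\sigma$ with $\delta$, we find $\sigma_+\le C\delta\ell(\delta)$. Lemma~\ref{lem:profile} then gives $E^4\le C\delta^2\ell(\delta)^2\le C\delta$. Hence $\ell(\delta)\le C\ell(E)$, and \eqref{eq:ED} follows.

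Let $m(t)$ be the measure of $\mathcal G\cap[0,t]$. On $\mathcal G$, \eqref{eq:key} gives $(\log S)'\le C_0(2+\delta^2)$. Outside $\mathcal G$ we have $(\log S)'\le-1$. Since $S\ge c$, integration yields
\[
\log c-\log S(h_0)\le2C_0\,m(t)+C_0E(h_0)-(t-m(t)).
\]
From now on, constants may also depend on $S(h_0)$. We have shown that $m(t)\ge ct-C$. Since $E$ is positive and non-increasing, \eqref{eq:ED} implies
\[
\frac{\ell(E)^2}{3E^3}\ge\int_E^{E(h_0)}\frac{\ell(s)^2}{s^4}\,ds\ge c\,m(t)\ge ct-C .
\]
Either $E\le1/t$, or $\ell(E)^2\le\log(2+t)$. In both cases $E\le C(\log t/t)^{1/3}$ for large $t$, and hence for all $t\ge2$. The locally uniform convergence to $h_*$ follows from the definition of $E$.

\paragraph{Step 4: Decay of the minimal gap.}
The bound $\min h\le C\delta\ell(\delta)$ of Lemma~\ref{lem:profile} also holds when $\delta>\delta_0$, by \eqref{eq:far}. Comparing $\delta$ with $1/t$, we find $\delta^2\ell(\delta)^2\le(\delta^2+t^{-2})\log(2+t)$. By \eqref{eq:energy} and Step 3, for $t\ge2$,
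\[
\frac1t\int_t^{2t}(\min h(s))^2\,ds\le C\log t\,\Big(\frac{E(h(t))}t+\frac1{t^2}\Big)\le C\Big(\frac{\log t}t\Big)^{4/3}.
\]
This completes the proof of Theorem~\ref{thm:2}. \qed

\appendix
\section{Proof of Proposition~\ref{prop:local}}\label{app}

We use the following theorem of J.-L. Lions (see \cite[Theorem~10.9]{B} and \cite[Chapter~3]{LM}). Let $Y\subset H\subset Y'$ be separable Hilbert spaces, with dense and continuous embeddings. Let $a(t;\cdot,\cdot)$ be bilinear forms on $Y$, measurable in $t$ and uniformly bounded, such that $a(t;G,G)\ge c\|G\|_Y^2-C\|G\|_H^2$. Then, for $F\in L^2(0,T;Y')$ and $G_0\in H$, the problem
\[
\langle G_t,\Gamma\rangle+a(t;G,\Gamma)=\langle F,\Gamma\rangle\quad(\Gamma\in Y),\qquad G(0)=G_0,
\]
has a unique solution in $L^2(0,T;Y)\cap H^1(0,T;Y')$. Every function in this space belongs to $C([0,T];H)$ and satisfies $\frac d{dt}\|G\|_H^2=2\langle G_t,G\rangle$. We take for $H$ the odd part of $L^2(\R)$.

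\paragraph{Step 1: A linear problem.}
Let $f_0=h_0-\rho$ and $T\le1$. Let $\mathcal B$ be the closed ball of center $f_0$ and radius $\eta$ in $C([0,T];X)$. We fix $\eta$ so small that, for $\bar f\in\mathcal B$, the function $\bar k=1+\bar f/\rho$ is positive and $\bar k$, $1/\bar k$ are uniformly bounded in $M$. Lions' theorem then gives a unique $G$ with $G(0)=f_0'$ and
\[
\langle G_t,\Gamma\rangle+(\bar k\rho G'',\bar k\rho\Gamma'')_{V'}=(\bar k\rho W',\bar k\rho\Gamma'')_{V'}\qquad(\Gamma\in Y).
\]
Set $v=\Lambda^{-1}(\bar k\rho(G''-W'))$. Define $f=\mathcal T\bar f\in C([0,T];X)$ by
\[
f'=G,\qquad\int Wf(t)=\int Wf_0+\int_0^t\!\!\int W'\rho\bar kv .
\]
The fixed points of $\mathcal T$ are exactly the solutions of \eqref{eq:main} with $f\in\mathcal B$.

\paragraph{Step 2: Contraction.}
Take $\bar f_1,\bar f_2\in\mathcal B$, and test the difference of the two equations with $G_1-G_2$. Since $\|\bar k_1-\bar k_2\|_M\le C\|\bar f_1-\bar f_2\|_X$, we obtain
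\begin{multline*}
\|\mathcal T\bar f_1-\mathcal T\bar f_2\|_{C([0,T];X)}+\|G_1-G_2\|_{L^2(0,T;Y)}\\
\le C\big(\|G_2\|_{L^2(0,T;Y)}+\sqrt T\big)\,\|\bar f_1-\bar f_2\|_{C([0,T];X)},
\end{multline*}
with $C$ independent of $T$. For the constant function $\bar f_2=f_0$, both $\|G_2\|_{L^2(0,T;Y)}$ and $\|\mathcal Tf_0-f_0\|_{C([0,T];X)}$ tend to $0$ with $T$. The estimate then shows that $\|G\|_{L^2(0,T;Y)}\to0$ uniformly for $\bar f\in\mathcal B$. Hence, for small $T$, the map $\mathcal T$ is a contraction of $\mathcal B$ into itself.

Any solution stays within distance $\eta$ of $f_0$ for a short time, so solutions are locally unique. This gives a unique maximal solution.

\paragraph{Step 3: Energy and continuation.}
The function $\rho-h_*$ has compact support, and its second derivative is $\mathbf 1_{(-1,1)}-W$. Therefore $E(h)=\frac12\|f'\|_{L^2}^2+\int Wf$, up to an additive constant. By \eqref{eq:weak},
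\[
\frac d{dt}E(h)=-\langle\rho f''',kv\rangle+\langle\rho W',kv\rangle=-[v]^2,
\]
which is \eqref{eq:energy}.

Assume finally that $T^*<\infty$ and that $h$ is bounded below by a positive constant. By \eqref{eq:energy} and \eqref{eq:far}, $k$ and $1/k$ are bounded in $M$ on $[0,T^*)$, and $v\in L^2(0,T^*;V)$. Then $\rho f'''=k^{-1}\Lambda v+\rho W'$ lies in $L^2(0,T^*;V')$. With \eqref{eq:weak}, this gives $f'\in L^2(0,T^*;Y)\cap H^1(0,T^*;Y')$ and $\int Wf\in H^1(0,T^*)$. So $f(t)$ converges in $X$ as $t\to T^*$, and the limit of $h(t)$ belongs to $\mathcal A$. Step~2 extends the solution beyond $T^*$, a contradiction. \qed

\end{document}
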